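\documentclass[a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}

\title{Sharp decay estimates for the rigorous Fourier-Chebyshev integration of PDEs with complex spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fully spectral approach to the rigorous integration of parabolic PDEs rests on an estimate of Cadiot and Lessard. It states that the operator solving $v'+\mu v=f$, $v(-1)=0$ has norm at most $C/(2+\mu)$ on $\ell^1$ Chebyshev coefficients, for real $\mu\ge0$. We determine the size of this norm on the whole half-plane $\re\mu\ge0$. It is comparable to $(1+\re\mu)^{-1}+|\mu|^{1/6}(1+\re\mu)^{-3/2}$. We give explicit upper bounds, and we compute the exact coefficient of $|\mu|^{1/6}$. In particular, the norm decays exactly when $\re\mu\gg|\mu|^{1/9}$, and no weight on the Chebyshev coefficients removes the loss. We then show that the loss disappears in a smaller Banach algebra of coefficients, due to Beurling, where the norm is at most $14/(2+\re\mu)$ for all $\re\mu\ge0$. This extends the Newton-Kantorovich framework to equations with arbitrary dispersion, including nonlinear Schr\"odinger equations.
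\end{abstract}

\begin{center}
{\bf\small Mathematics Subject Classification (2020)}\\
{\small 65G20 $\cdot$ 65M70 $\cdot$ 33C10 $\cdot$ 47A30 $\cdot$ 35Q53}
\end{center}

\section{Introduction}

A rigorous integrator turns a numerical simulation of an evolution equation into a proof that a true solution exists nearby. For parabolic partial differential equations (PDEs), several families of integrators are now available. They rely on self-consistent bounds \cite{Zgl}, on $C^1$ integration \cite{AK}, on finite elements \cite{NPW}, on semigroups and evolution operators \cite{TLJO,DLT,BB,LT}, or on a fully spectral expansion in space and time. The last approach was introduced by Cyranka and Lessard \cite{CyL} and considerably strengthened by Cadiot and Lessard \cite{CL}. Its basic estimate is the subject of this paper.

We consider Cauchy problems
\begin{equation}\label{eq:ivp}
\partial_tu=\mathbb Lu+\mathbb Q(u)+\phi,\qquad u(0,x)=b(x),
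\end{equation}
which are $2\pi$-periodic in $x\in\R^m$, and where $\mathbb L$ is a Fourier multiplier with eigenvalues $\lambda_k$. Fourier series in space and Chebyshev series on a time interval of length $h$ turn \eqref{eq:ivp} into a problem $F(U)=0$ on an $\ell^1$ space. On the $k$-th Fourier mode, the linear part is a tridiagonal plus rank one operator $\cL_{\mu_k}$, where $\mu_k$ is $-h\lambda_k/2$ up to a shift. The nonlinearity enters through $\cL_{\mu_k}^{-1}\Lambda$, with $\Lambda$ a fixed difference operator. The main theoretical result of \cite{CL} is
\begin{equation}\label{eq:CL}
\|\cL_\mu^{-1}\Lambda\|_1\le\frac{C}{2+\mu}\qquad\text{for real }\mu\ge0 .
\end{equation}
It is proved with $C=15.71$ for $\mu\ge3000$, and by interval arithmetic for smaller $\mu$. It makes $DF$ a compact perturbation of the identity, which allows long time steps and derivatives in the nonlinearity.

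The proof of \eqref{eq:CL} uses sign patterns that require $\mu$ to be real. This excludes the complex Ginzburg-Landau equation, the KdV-Burgers equation, and any other model with dispersion. In the supremum norm in time, which is used for instance in \cite{TLJO,BB,LT}, the bound $1/\re\mu$ is immediate. One might therefore expect \eqref{eq:CL} to persist with $\re\mu$ in place of $\mu$. It does not. Writing $a=\re\mu$, we prove that, uniformly on the half-plane $a\ge0$,
\begin{equation}\label{eq:main}
\|\cL_\mu^{-1}\Lambda\|_1=\kappa\,|\mu|^{1/6}\,\Theta(a)+O\Big(\frac1{1+a}\Big),
\qquad
\|\cL_\mu^{-1}\Lambda\|_1\asymp\frac1{1+a}+\frac{|\mu|^{1/6}}{(1+a)^{3/2}}
\end{equation}
(Theorem~\ref{th:sharp}). Here $\Ai$ denotes the Airy function and
\begin{equation}\label{eq:kappa}
\kappa=2^{5/6}\sqrt\pi\,\max_\R|\Ai|=1.691\ldots,\qquad
\Theta(a)=\int_0^{\pi/2}\sqrt{\sin\varphi}\;e^{-a\sin\varphi}\,d\varphi .
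\end{equation}
Thus a bound $C/(2+a)$ holds exactly where $1+a\gtrsim|\mu|^{1/3}$, and the norm tends to zero exactly when $a/|\mu|^{1/9}\to\infty$. On the imaginary axis it is asymptotic to $2.026\ldots|\mu|^{1/6}$. The growth comes from a resonance. Near $t=0$, a Chebyshev polynomial of degree close to $|\mu|$ stays in phase with $e^{-\mu t}$ for a time $|\mu|^{-1/3}$, and the oscillation that it excites has $\ell^1$ norm of order $|\mu|^{1/2}$. Since computer-assisted proofs need numbers, we also prove (Theorem~\ref{th:explicit})
\begin{equation}\label{eq:explicit}
\|\cL_\mu^{-1}\Lambda\|_1\le\frac{10}{a}+\frac{5|\mu|^{1/6}}{a^{3/2}}\qquad\text{for }a\ge1 .
\end{equation}

It is natural to ask whether another norm on the coefficients restores \eqref{eq:CL} on the whole half-plane. No weighted $\ell^1$ norm does (Theorem~\ref{th:weights}). However, in a convolution algebra $\cB\subset\ell^1$ introduced by Beurling \cite{Beu}, we obtain (Theorem~\ref{th:B})
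\begin{equation}\label{eq:mainB}
\|\cL_\mu^{-1}\Lambda\|_{\cB}\le\frac{14}{2+\re\mu}\qquad\text{for all }\re\mu\ge0,
\end{equation}
and this is of the optimal order at every $\mu$. As in $\ell^1$, the norm of $\cB$ depends only on the moduli of the coefficients, dominates the supremum norm, and is submultiplicative with constant one.

The formulation of the problem is that of \cite{CyL,CL}. So is the idea of separating the tridiagonal part of $\cL_\mu$ from its first row, and exponential bounds on the entries of the inverse appear in \cite{CL} for real $\mu$. We replace the recursions of \cite{CL} by the classical expression of this inverse through Bessel functions. We then use the Phragm\'en-Lindel\"of principle to carry inequalities of Watson \cite{Wat} and Landau \cite{Lan} from the imaginary axis to the half-plane. For sharp bounds on products of modified Bessel functions of a real argument, see \cite{SS}. The properties of $\cB$ that we use are known \cite{Beu,Car,ChL}. None of our proofs requires interval arithmetic.

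The plan is the following. Section~\ref{sec:setup} fixes the setting and the two norms. Section~\ref{sec:l1} treats the $\ell^1$ norm, and Section~\ref{sec:B} treats the norm of $\cB$. Section~\ref{sec:appl} draws the consequences for \eqref{eq:ivp}. Two lemmas on Bessel functions are proved in the Appendix.

\section{Set-up, Banach algebras and elementary bounds}\label{sec:setup}

We keep the framework of \cite{CL}, except that the eigenvalues may be complex and need not have real parts tending to $-\infty$.

\begin{assumption}\label{ass:L}
For $k\in\Z^m$ we have $\mathbb Le^{ik\cdot x}=\lambda_ke^{ik\cdot x}$, where $\lambda_k\in\mathbb C$ and $\lambda_{\sup}=\sup_k\re\lambda_k<\infty$.
\end{assumption}

\begin{assumption}\label{ass:Q}
We have $\mathbb Q(u)=\mathbb L_QQ_0(u)$, where $Q_0$ is a polynomial in $u$ and $\bar u$, and $\mathbb L_Qe^{ik\cdot x}=q_ke^{ik\cdot x}$.
\end{assumption}

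Rescale $[0,h]$ to $[-1,1]$ and set $\mu_k=-\frac h2(\lambda_k-\lambda_{\sup})$, so that $\re\mu_k\ge0$. The Fourier modes of a solution satisfy
\begin{equation}\label{eq:modes}
u_k'+\mu_ku_k=\tfrac h2\big(\lambda_{\sup}u_k+q_kQ_0(u)_k+\phi_k\big),\qquad u_k(-1)=b_k .
\end{equation}
We identify a function $v$ on $[-1,1]$ with the even function $v(\cos\theta)=\sum_{n\in\Z}v_ne^{in\theta}$ and with its coefficients, so that $v=v_0+2\sum_{n\ge1}v_nT_n$. The operators of \cite{CyL,CL} are given by $(\cL_\mu v)_0=v(-1)$, $(\Lambda v)_0=0$ and
\[
(\cL_\mu v)_n=\mu v_{n-1}+2nv_n-\mu v_{n+1},\qquad(\Lambda v)_n=v_{n+1}-v_{n-1},\qquad n\ge1 .
\]
The rows $n\ge1$ of $\cL_\mu v=-\Lambda f$ express the equation $v'+\mu v=f$. Hence $-\cL_\mu^{-1}\Lambda=S_\mu$, where
\[
S_\mu f(t)=\int_{-1}^te^{-\mu(t-s)}f(s)\,ds .
\]
We also set $E_\mu(t)=e^{-\mu(1+t)}$. Then \eqref{eq:modes} is the problem $F(U)=0$ for $U=(u_k)_k$, where
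\begin{equation}\label{eq:F}
F(U)_k=u_k-\tfrac h2S_{\mu_k}\big(\lambda_{\sup}u_k+q_kQ_0(U)_k+\phi_k\big)-b_kE_{\mu_k}.
\end{equation}

Throughout, we write
\[
a=\re\mu\ge0,\qquad r=|\mu|,\qquad a_*=\max\{1,a\}.
\]
By conjugation, we may and do assume that $\im\mu\ge0$. The letters $c,C$ and the symbols $O$, $\asymp$ refer to positive absolute constants, unless we say otherwise.

\subsection{Two Banach algebras of Chebyshev series}

Let $\|v\|_1=\sum_{n\in\Z}|v_n|$. The induced operator norm is the quantity $\|W_0\,\cdot\,W_0^{-1}\|_1$ of \cite{CL}, and $\|S_\mu\|_1=\sup_{n\ge0}\|S_\mu T_n\|_1$. We also use $\|v\|_2^2=\sum_{n\in\Z}|v_n|^2=\frac1{2\pi}\int_{-\pi}^\pi|v|^2d\theta$, and we write $v_\theta$ for the derivative in $\theta$.

Call $w=(w_n)_{n\in\Z}$ \emph{admissible} if it is positive, summable, even, and nonincreasing in $|n|$. Beurling's norm is
\[
\|v\|_\cB=\inf_{w\text{ admissible}}[v]_w,\qquad[v]_w^2=\sum_{n\in\Z}w_n\;\sum_{n\in\Z}\frac{|v_n|^2}{w_n},
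\]
and $\cB$ is the space on which it is finite. These norms make sense for all periodic functions of $\theta$, and they are nondecreasing in each $|v_n|$. We include the short proof of the following known facts.

\begin{lemma}\label{lem:B}
\begin{enumerate}
\item[(a)] $\cB$ is a Banach space, $\|v\|_1\le\|v\|_\cB$, and $\|fv\|_\cB\le\|f\|_\cB\|v\|_\cB$.
\item[(b)] If $\|v\|_2\le A$ and $\|v_\theta\|_2\le B$ with $A,B>0$, then $\|v\|_\cB^2\le2\pi AB\coth(\pi B/A)$.
\item[(c)] If $v$ has degree at most $N$, then $\|v\|_\cB\le\sqrt{2N+1}\,\|v\|_2$. Conversely, if $v$ is even and $[v]_w<\infty$, then $v=\sum_{N\ge0}v^{(N)}$, where $v^{(N)}$ is even, of degree at most $N$, and $\sum_N\sqrt{2N+1}\,\|v^{(N)}\|_2\le[v]_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound $\|v\|_1\le[v]_w$ is the Cauchy-Schwarz inequality. Rescaling $w$ shows that $\|v\|_\cB=\inf_w\frac12\sum_n(w_n+|v_n|^2/w_n)$. Since $|\sum_ix_i|^2/\sum_iy_i\le\sum_i|x_i|^2/y_i$ for $y_i>0$, adding weights shows that $\|\cdot\|_\cB$ is countably subadditive. Hence it is a complete norm. An admissible weight can be written $w=\sum_Nc_N\mathbf 1_{[-N,N]}$ with $c_N\ge0$. It follows that the convolution of two admissible weights is admissible, and Cauchy-Schwarz gives $[fv]_{w*w'}\le[f]_w[v]_{w'}$. This proves (a).

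For (b), take $w_n=1/(\lambda^2+n^2)$ with $\lambda=B/A$, whose sum is $\frac\pi\lambda\coth(\pi\lambda)$. For the first part of (c), let $w$ tend to $\mathbf 1_{[-N,N]}$. For the second, set $v^{(N)}=c_N\mathbf 1_{[-N,N]}\,v/w$ and apply Cauchy-Schwarz to the sum over $N$.
\end{proof}

\subsection{Elementary bounds}

In the next lemma, $\|\cdot\|$ is either $\|\cdot\|_1$ or $\|\cdot\|_\cB$, and $\pi^{>N}$ is the projection on the coefficients with $|n|>N$. The operator $S_\mu$ maps $C^0$ into $C^1$, so it is bounded for both norms.

\begin{lemma}\label{lem:elem}
\begin{enumerate}
\item[(a)] For $\lambda\ge0$, we have $\|e^{\pm\lambda t}\|=e^\lambda$ and $S_\mu=e^{\lambda t}S_{\mu+\lambda}e^{-\lambda t}$. Hence $\|S_\mu\|\le e^{2\lambda}\|S_{\mu+\lambda}\|$.
\item[(b)] We have $\|E_\mu\|\le C\sqrt{(1+r)/a_*}$. If $a\ge1$, then $\|E_\mu\|\le1.3\sqrt{r/a}$.
\item[(c)] For $N\ge1$, we have $\|S_\mu\pi^{>N}\|\le\frac3N(1+r\|S_\mu\|)$. In particular, $S_\mu$ is compact.
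\item[(d)] We have $\|S_\mu\|\ge c/(1+a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\lambda>0$, the moduli of the coefficients of $e^{\pm\lambda t}$ are $I_{|n|}(\lambda)$. They form an admissible weight with sum $e^\lambda$. The identity for $S_\mu$ is immediate.

(b) Let $a>0$. The inequalities $1-\cos\theta\ge2\theta^2/\pi^2$ on $[0,\pi]$ and $1-t^2\le2(1+t)$ give
\begin{equation}\label{eq:E2}
\|E_\mu\|_2^2\le\frac{\sqrt\pi}{4\,a^{1/2}},\qquad\|E_\mu\sin\theta\|_2^2\le\frac1{4\sqrt\pi\,a^{3/2}} .
\end{equation}
We may thus apply Lemma~\ref{lem:B}(b) with $AB=r/(4a)$ and $B/A=r/\sqrt{\pi a}$. For $a\ge1$, this gives $\|E_\mu\|_\cB^2\le\frac\pi2\coth(\sqrt\pi)\,r/a\le1.67\,r/a$. For $a\le1$, take $A=1$ and $B=1+r$.

(c) Integration by parts gives $S_\mu=(I-\mu S_\mu)S_0$. Let $f=\pi^{>N}f$. For $n\ne0$, the $n$-th coefficient of $S_0f$ is that of $if\sin\theta$ divided by $n$, and it vanishes for $|n|<N$. Since $\|\sin\theta\|\le\sqrt{3/2}$, the nonconstant part of $S_0f$ has norm at most $\sqrt{3/2}\,\|f\|/N$. The constant term obeys the same bound, because $S_0f(-1)=0$.

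(d) Fix a nonzero $\chi\in C_c^\infty(0,1)$ and let $\sigma=\im\mu$. Then $v=\chi e^{-i\sigma t}$ equals $S_\mu f$ with $f=(\chi'+a\chi)e^{-i\sigma t}$. Lemma~\ref{lem:B}(b) gives $\|f\|_\cB\le C(1+a)\sqrt{1+\sigma}$. On the support of $\chi$, the second derivative of the phase $\sigma\cos\theta+n\theta$ has modulus at least $c\sigma$. Van der Corput's lemma \cite[Chapter VIII, \S1]{Ste} then gives $\sup_n|v_n|\le C(1+\sigma)^{-1/2}$. Therefore $\|v\|_1\ge\|v\|_2^2/\sup_n|v_n|\ge c\sqrt{1+\sigma}$.
\end{proof}

\section{Computation of the \texorpdfstring{\boldmath$\ell^1$}{l1} norm}\label{sec:l1}

\subsection{An exact formula for the columns}

Let $\mu\neq0$, and let $I_j=I_j(\mu)$ and $K_j=K_j(\mu)$ be the modified Bessel functions. For $j,n\ge0$, define
\[
G_{j,n}=\begin{cases}K_jI_n&\text{if }j\le n,\\(-1)^{j-n}I_jK_n&\text{if }j\ge n,\end{cases}
\qquad g^{(n)}=G_{0,n}+2\sum_{j\ge1}G_{j,n}T_j .
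\]
The sequences $K_j$ and $(-1)^jI_j$ solve $\mu x_{j-1}+2jx_j-\mu x_{j+1}=0$, and $\mu(I_nK_{n+1}+I_{n+1}K_n)=1$. Hence
\begin{equation}\label{eq:green}
\mu G_{j-1,n}+2jG_{j,n}-\mu G_{j+1,n}=\delta_{j,n}\qquad(j\ge1,\ n\ge0).
\end{equation}

\begin{lemma}\label{lem:formula}
For every $n\ge1$, there is a number $\gamma_n$ with $|\gamma_n|\le1$ such that
\begin{equation}\label{eq:formula}
\mu S_\mu T_n=T_n-n\,g^{(n)}-(-1)^n\gamma_nE_\mu .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:green}, the function $v=T_n-ng^{(n)}$ satisfies $(\cL_\mu v)_j=-\mu(\Lambda T_n)_j$ for $j\ge1$. This means that $v'+\mu v=\mu T_n$. So \eqref{eq:formula} holds with $\gamma_n=(-1)^nv(-1)=1-n\ell_n$, where
\[
\ell_n=\sum_{j\in\Z}(-1)^{j-n}G_{|j|,n}=\sum_{j\in\Z}G_{n,|j|}.
\]
By \eqref{eq:green}, we have $\mu\ell_{n-1}+2n\ell_n-\mu\ell_{n+1}=2$ for $n\ge1$. Moreover, $\ell_0=K_0\sum_jI_{|j|}=e^\mu K_0$. The sequence
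\[
\tilde\ell_n=\int_0^\infty\frac{e^{-s}I_n(s)}{s+\mu}\,ds
\]
satisfies the same recurrence, because $I_{n-1}(s)-I_{n+1}(s)=2nI_n(s)/s$ and $\int_0^\infty e^{-s}I_n(s)\,ds/s=1/n$. For $\mu>0$, it also has the same initial value, since
\[
\tilde\ell_0=\int_0^\infty e^{-\mu x}\int_0^\infty e^{-(1+x)s}I_0(s)\,ds\,dx=\int_0^\infty\frac{e^{-\mu x}\,dx}{\sqrt{x(x+2)}}=e^\mu K_0 .
\]
Still for $\mu>0$, the sequence $K_n$ increases to infinity, $\tilde\ell_n$ is bounded, and $|\ell_n|\le K_n\big((2n+1)I_n+2\sum_{j>n}I_j\big)=o(K_n)$. So $\ell_n-\tilde\ell_n$ is a multiple of $(-1)^nI_n$. It vanishes at $n=0$, hence identically. By analytic continuation, $\ell_n=\tilde\ell_n$ for all our $\mu$, and
\[
\gamma_n=\int_0^\infty\frac{ne^{-s}I_n(s)}{s}\cdot\frac{\mu}{s+\mu}\,ds .
\]
The first factor is a probability density, and the second has modulus at most one.
\end{proof}

It follows that, for $n\ge1$,
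\begin{equation}\label{eq:split}
\Big|\,\|S_\mu T_n\|_1-\frac{2n}r\sum_{j=1}^{n-1}|G_{j,n}|\,\Big|\le\frac{1+\|E_\mu\|_1}{r}+\frac nr|G_{0,n}|+\frac{2n}r\sum_{j\ge n}|G_{j,n}| .
\end{equation}
For $n=0$, we simply have $S_\mu T_0=(1-E_\mu)/\mu$.

\subsection{Pointwise estimates for the entries}

For $s\ge0$ and $a>0$, we define, with principal branches,
\[
\zeta=\sqrt{s^2+\mu^2},\qquad\xi=\operatorname{arsinh}(s/\mu),\qquad\eta=\zeta-s\xi,\qquad D=|\zeta|,\qquad\psi=\re\eta .
\]
These functions extend continuously to $a=0$, $\mu\ne0$. A subscript $j$ means evaluation at $s=j$. We have
\begin{equation}\label{eq:ident}
\zeta=\mu\cosh\xi,\quad\partial_s\xi=1/\zeta,\quad\partial_s\eta=-\xi,\quad\mu\,\partial_\mu\eta=\zeta,\quad D^4=(s^2-r^2)^2+4a^2s^2 .
\end{equation}
Since $\re\xi\ge0$, the function $\psi$ is nonincreasing in $s$, and $\psi_0=a$. Set
\[
\rho_n=\min\big\{D_n^{-1/2},\ \tfrac98r^{-1/3}\big\},\qquad
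\Gamma_{j,n}=\rho_{\max\{j,n\}}\,D_{\min\{j,n\}}^{-1/2}\,e^{-|\psi_j-\psi_n|}.
\]
The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:bessel}
For all $j\ge0$ and $n\ge1$, we have
\[
|I_n|\le\rho_ne^{\psi_n},\qquad|K_j|\le\sqrt{2\pi}\,D_j^{-1/2}e^{-\psi_j},\qquad|G_{j,n}|\le\Gamma_{j,n}.
\]
\end{lemma}

\begin{lemma}\label{lem:LG}
If $0\le j\le r-r^{1/3}$, then
$|K_j|=\sqrt{\pi/2}\,D_j^{-1/2}e^{-\psi_j}\big(1+O(r^{1/2}(r-j)^{-3/2})\big)$.
\end{lemma}

\subsection{An explicit upper bound}

We now sum the majorants $\Gamma_{j,n}$. Let $c_0=(1+\sqrt2)/2$.

\begin{lemma}\label{lem:sums}
If $a\ge1$ and $n\ge1$, then
\[
\frac nr\Gamma_{0,n}\le\frac1a,\qquad
\frac{2n}r\sum_{j\ge n}\Gamma_{j,n}\le\frac{2c_0}a,\qquad
\frac{2n}r\sum_{j=1}^{n-1}\Gamma_{j,n}\le\frac4a+\frac{4\sqrt{c_0}\,\rho_n\,r^{1/2}}{a^{3/2}} .
\]
\end{lemma}

\begin{proof}
Let $p=\re\xi=-\partial_s\psi$, $P=\sinh p$, $R=\cos(\im\xi)\in(0,1]$ and $\tau=as/(rD)$. Since $\zeta$ lies in the first quadrant and $\partial_s\xi=1/\zeta$, the function $p$ increases with $s$ and $R$ does not increase. Computing $\re\sinh\xi$ and $|\cosh\xi|^2$ gives
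\[
PR=as/r^2,\qquad P^2+R^2=D^2/r^2 .
\]
Using also $|\sin(\im\xi)|\le|\sinh\xi|=s/r$ and $\partial_s\zeta=s/\zeta$, we obtain
\begin{equation}\label{eq:geom}
rR\le D,\qquad\tau=\frac{PR}{\sqrt{P^2+R^2}}\le\tanh p,\qquad|\partial_sR|\le\frac\tau a,\qquad|\partial_sD|\le\frac{r\tau}a .
\end{equation}
Put $y_j=\psi_j-\psi_n$ and $\Delta_j=y_j-y_{j+1}=\int_j^{j+1}p\,ds\ge p_j$. By monotonicity and Jensen's inequality,
\begin{equation}\label{eq:tanh}
\tanh p_j\le\int_j^{j+1}\tanh p\,ds\le\tanh\Delta_j\le c_0(1-e^{-\Delta_j}).
\end{equation}
The last step holds because $(1+x)/(1+x^2)\le c_0$ for $x=e^{-\Delta_j}$.

By \eqref{eq:geom}, we have $\tau_n\le1$ and $D_n\le D_0+ry_0/a\le r(1+y_0)$. Hence
\[
\frac nr\Gamma_{0,n}\le\frac{\tau_n}a\sqrt{D_n/r}\;e^{-y_0}\le\frac1a\sqrt{1+y_0}\,e^{-y_0}\le\frac1a .
\]
For $j\ge n$, we have $an/(r\sqrt{D_nD_j})\le\sqrt{\tau_n\tau_j}\le\tanh p_j$. By \eqref{eq:tanh}, $\frac{an}r\Gamma_{j,n}\le c_0(e^{y_j}-e^{y_{j+1}})$. This telescopes to the second inequality.

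For the third, note that $x_j=(rR_j)^{-1/2}e^{-y_j}$ is nondecreasing in $j$. Pairing $j$ with $n-j$ gives $n\sum_{j=1}^{n-1}x_j\le2\sum_{j=1}^{n-1}jx_j$. We have $j=r^2P_jR_j/a$ and $P_j\le e^{\Delta_j}-1$. Setting $\varpi_j=e^{-y_{j+1}}-e^{-y_j}\ge0$, we get
\[
\frac{2n}r\sum_{j=1}^{n-1}\Gamma_{j,n}\le\frac{4\rho_n}{r}\sum_{j=1}^{n-1}jx_j\le\frac{4\rho_n}a\sum_{j=1}^{n-1}\varpi_j\sqrt{rR_j}\le\frac{4\rho_n}a\Big(r\sum_{j=1}^{n-1}\varpi_jR_j\Big)^{1/2},
\]
because $\sum_{j=1}^{n-1}\varpi_j\le1$. Next, $\sum_{j=1}^i\varpi_j\le e^{-y_{i+1}}$, while $R_i-R_{i+1}\le\frac{c_0}a(1-e^{-\Delta_i})$ by \eqref{eq:geom} and \eqref{eq:tanh}. Summation by parts gives
\[
\sum_{j=1}^{n-1}\varpi_jR_j\le R_n+\sum_{i=1}^{n-1}(R_i-R_{i+1})e^{-y_{i+1}}\le R_n+\frac{c_0}a\sum_{i=1}^{n-1}\varpi_i\le R_n+\frac{c_0}a .
\]
We conclude using $\rho_n^2\,rR_n\le\rho_n^2D_n\le1$.
\end{proof}

\begin{theorem}\label{th:explicit}
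We have
\[
\|\cL_\mu^{-1}\Lambda\|_1\le\begin{cases}10\,a^{-1}+5\,r^{1/6}a^{-3/2}&\text{if }a\ge1,\\[2pt]e^{2-2a}\big(10+5(1+r)^{1/6}\big)&\text{if }0\le a\le1.\end{cases}
\]
\end{theorem}

\begin{proof}
Let $a\ge1$. By Lemma~\ref{lem:elem}(b), $(1+\|E_\mu\|_1)/r\le2.3/a$, which also covers the column $n=0$. For $n\ge1$, insert Lemmas~\ref{lem:bessel} and~\ref{lem:sums} in \eqref{eq:split}. It remains to note that $2.3+1+2c_0+4<10$ and $4\sqrt{c_0}\cdot\frac98<5$. The case $a\le1$ follows from Lemma~\ref{lem:elem}(a) with $\lambda=1-a$.
\end{proof}

\begin{remark}
For real $\mu\ge3000$, this gives \eqref{eq:CL} with $C=10.4$. In a sector $r\le C_0(1+a)$, Theorem~\ref{th:explicit} and Lemma~\ref{lem:elem}(c) give $\|S_\mu T_n\|_1\le C/(1+n+r)$, with $C$ depending on $C_0$. This extends the column-wise estimate of \cite{CL} to sectors.
\end{remark}

\subsection{The leading term}

We first transfer the majorants to small values of $a$. Write $\mu=re^{i\vartheta}$ with $0\le\vartheta\le\pi/2$. By \eqref{eq:ident} and the inequality $2(\im\zeta)^2=|\zeta^2|-\re\zeta^2\le2r^2$, we have
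\begin{equation}\label{eq:arc}
\partial_\vartheta\psi=-\im\zeta\in[-r,0],\qquad\text{and}\qquad\psi=0\ \text{ if }\vartheta=\pi/2\text{ and }s\le r .
\end{equation}
For $r\ge4$, let $\hat\mu$ be the point of the first quadrant with modulus $r$ and real part $a_*$. A hat denotes evaluation at $\hat\mu$.

\begin{lemma}\label{lem:hat}
If $r\ge4$, $j\ge0$ and $n\ge1$, then $|I_n(\mu)|\le C\hat\rho_ne^{\hat\psi_n}$ and $|K_j(\mu)|\le C\hat D_j^{-1/2}e^{-\hat\psi_j}$. Consequently, $|G_{j,n}(\mu)|\le C\hat\Gamma_{j,n}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bessel}, we may assume that $a<1$. By \eqref{eq:arc}, $|\psi-\hat\psi|\le r\arcsin(1/r)\le\pi/2$. If $|s-r|\ge1/2$, then $\hat D^4=(s^2-r^2)^2+4s^2\le17D^4$, and Lemma~\ref{lem:bessel} gives both bounds. There remains at most one index $j$, with $|j-r|<1/2$. For this index, $\hat D_{j-2}\asymp\hat D_{j-1}\asymp\hat D_j\asymp\sqrt r$. Hence $\hat\rho_j\ge cr^{-1/3}$, which gives the bound on $I_j$. The bound on $K_j$ follows from $K_j=K_{j-2}+2(j-1)K_{j-1}/\mu$, since $\hat\psi$ is nonincreasing.
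\end{proof}

We also need the transitional asymptotics of the Bessel function $J_n$ \cite[(10.19.8), (10.20.4)]{DLMF}. Uniformly for bounded $z\in\mathbb C$,
\begin{equation}\label{eq:airy}
J_n(n+zn^{1/3})=2^{1/3}n^{-1/3}\Ai(-2^{1/3}z)+O(n^{-1}).
\end{equation}

\begin{theorem}\label{th:sharp}
Let $\kappa$ and $\Theta$ be given by \eqref{eq:kappa}. There are $c,C>0$ such that, for all $\mu$ with $a=\re\mu\ge0$,
\begin{equation}\label{eq:asym}
\Big|\,\|\cL_\mu^{-1}\Lambda\|_1-\kappa\,r^{1/6}\,\Theta(a)\Big|\le\frac C{1+a}
\end{equation}
and
\begin{equation}\label{eq:two}
c\Big(\frac1{1+a}+\frac{r^{1/6}}{(1+a)^{3/2}}\Big)\le\|\cL_\mu^{-1}\Lambda\|_1\le C\Big(\frac1{1+a}+\frac{r^{1/6}}{(1+a)^{3/2}}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Since $\Theta(a)\asymp a_*^{-3/2}$, \eqref{eq:two} follows from \eqref{eq:asym} and Lemma~\ref{lem:elem}(d). If $r$ is bounded or $a\ge r^{1/3}$, both terms on the left of \eqref{eq:asym} are $O(1/a_*)$, by Theorem~\ref{th:explicit}. So we assume that $r$ is large and that
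\[
\epsilon=a_*r^{-1/3}\le1 .
\]
Note that $\epsilon\,r^{1/6}\Theta(a)=O(1/a_*)$. By \eqref{eq:split} and Lemmas~\ref{lem:elem}(b), \ref{lem:sums} and~\ref{lem:hat}, we have for all $n\ge0$
\begin{equation}\label{eq:col}
\|S_\mu T_n\|_1=\frac{2n}r|I_n|\sum_{j=1}^{n-1}|K_j|+O(1/a_*),\qquad
\|S_\mu T_n\|_1\le\frac C{a_*}+\frac{C\hat\rho_n\,r^{1/2}}{a_*^{3/2}} .
\end{equation}

\emph{Step 1: columns far from $r$.} If $|n-r|>Lr^{1/3}$, then $\hat\rho_n\le|n^2-r^2|^{-1/4}\le L^{-1/4}r^{-1/3}$. We fix $L\ge1$ so large that \eqref{eq:col} gives $\|S_\mu T_n\|_1\le\kappa r^{1/6}\Theta(a)+C/a_*$ for these columns. From now on, $|n-r|\le Lr^{1/3}$.

\emph{Step 2: the factor $I_n$.} We have $|I_n(\mu)|=|J_n(-i\mu)|$ and $|-i\mu-r|\le2a$. So \eqref{eq:airy} gives
\begin{equation}\label{eq:In}
|I_n|=2^{1/3}r^{-1/3}\big(|\Ai(z_n)|+O(\epsilon)\big),\qquad z_n=2^{1/3}(n-r)r^{-1/3}.
\end{equation}

\emph{Step 3: the sum.} Let $j_*=r-(L+1)r^{1/3}\le n-1$. By \eqref{eq:arc}, $\hat\psi(s)\ge0$ for $s\le r$. For $r\le s\le r+Lr^{1/3}$, we have $-\partial_s\hat\psi=\re\hat\xi\le\hat D/r\le Cr^{-1/3}$. Hence $\hat\psi_j\ge-C$ for $j\le n$. Also $\hat D_j^2\ge cr(1+|j-r|)$ for $j\ge r/2$. Lemma~\ref{lem:hat} then gives
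\[
\sum_{j_*<j<n}|K_j|\le Cr^{-1/4}(r^{1/3})^{3/4}=C .
\]

Now let $j\le j_*$ and $V_j=\sqrt{r^2-j^2}\ge r^{2/3}$. By \eqref{eq:ident}, $D_j=V_j(1+O(\epsilon^2))$. Moreover $(\zeta_j-iV_j)(\zeta_j+iV_j)=\mu^2+r^2=2a\mu$ and $|\zeta_j+iV_j|\ge V_j$, so that $|\im\zeta_j-V_j|\le2ar^{1/3}$. The same bound holds along the arc from $\mu$ to $ir$, whose angle is $\arcsin(a/r)$. Integrating \eqref{eq:arc} gives $\psi_j=aV_j/r+O(\epsilon^2)$. The error terms in Lemma~\ref{lem:LG} add up to at most $Cr^{1/4}\sum_{j\le j_*}(r-j)^{-7/4}\le C$. Therefore
\[
\sum_{j=1}^{n-1}|K_j|=\sqrt{\pi/2}\,\big(1+O(\epsilon^2)\big)\sum_{1\le j\le j_*}f(j)+O(1),\qquad f(s)=\frac{e^{-a\sqrt{1-s^2/r^2}}}{(r^2-s^2)^{1/4}} .
\]
The function $f$ is increasing, $f(j_*+1)=O(1)$ and $\int_{j_*}^rf=O(1)$. So the last sum is $\int_0^rf+O(1)$, and the substitution $s=r\cos\varphi$ gives $\int_0^rf=r^{1/2}\Theta(a)\asymp\epsilon^{-3/2}$. We obtain
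\begin{equation}\label{eq:sumK}
\sum_{j=1}^{n-1}|K_j|=\sqrt{\pi r/2}\;\Theta(a)\,\big(1+O(\epsilon)\big).
\end{equation}

\emph{Step 4: conclusion.} Since $n/r=1+O(\epsilon)$, formulas \eqref{eq:col}, \eqref{eq:In} and \eqref{eq:sumK} yield
\[
\|S_\mu T_n\|_1=2^{5/6}\sqrt\pi\,|\Ai(z_n)|\,r^{1/6}\Theta(a)+O(1/a_*).
\]
The points $z_n$ have spacing $O(\epsilon)$ in the interval $[-2^{1/3}L,2^{1/3}L]$. This interval contains the point $-1.018\ldots$ at which $|\Ai|$ is largest. Taking the supremum over $n$ proves \eqref{eq:asym}.
\end{proof}

\subsection{Weighted norms}

Given any positive sequence $w=(w_n)_{n\ge0}$, let $\|v\|_{1,w}=\sum_{n\in\Z}w_{|n|}|v_n|$.

\begin{theorem}\label{th:weights}
For every positive sequence $w$ and every $a\ge0$, we have $\sup_{\sigma\in\R}\|\cL_{a+i\sigma}^{-1}\Lambda\|_{1,w}=\infty$.
\end{theorem}

\begin{proof}
Suppose that the supremum is finite, and allow constants to depend on $a$ and $w$. Take $\mu=a+in$ with $n$ large. By \eqref{eq:airy}, $|I_n|\ge cn^{-1/3}$. By Lemma~\ref{lem:LG} and $\psi_j\le a$, we have $|K_j|\ge cn^{-1/2}$ for $j\le n/2$. The coefficients of $E_\mu$ have modulus at most one. So, by \eqref{eq:formula}, the $j$-th coefficient of $S_\mu T_n$ has modulus at least $(n|K_jI_n|-1)/r\ge cn^{-5/6}$ for $j\le n/2$. Hence
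\[
w_n\ge cn^{-5/6}\sum_{0\le j\le n/2}w_j
\]
for all large $n$, and thus for all $n\ge1$ after decreasing $c$. In particular $w_n\ge cn^{-5/6}$. Moreover, a bound $w_n\ge cn^\alpha$ with $\alpha>-1$ implies $w_n\ge c'n^{\alpha+1/6}$. So $w_n$ grows faster than any power of $n$. On the other hand, the $n$-th coefficient of $S_\mu T_0$ has modulus $e^{-a}|I_n|/r\ge cn^{-4/3}$. This forces $w_n\le Cn^{4/3}$, a contradiction.
\end{proof}

\section{Computation of the norm in Beurling's algebra}\label{sec:B}

By Lemma~\ref{lem:B}, bounds in $\cB$ reduce to $L^2$ bounds, and these do not see the imaginary part of $\mu$.

\begin{lemma}\label{lem:L2}
With $M=\min\{2,1.14/a\}$, we have $\|S_\mu f\|_2\le M\|f\|_2$ and $\|(S_\mu f)\sin\theta\|_2\le M\|f\sin\theta\|_2$.
\end{lemma}

\begin{proof}
Let $W(t)=(1-t^2)^{-1/2}$. Up to a factor, the two norms are those of $L^2(W\,dt)$ and $L^2(W^{-1}dt)$. These spaces are dual under $\int fg\,dt$, and the transpose of $S_\mu$ is its conjugate by the reflection $t\mapsto-t$. So the second inequality follows from the first. By Cauchy-Schwarz,
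\[
|S_\mu f(t)|^2\le\min\{2,1/a\}\int_{-1}^te^{-a(t-s)}|f(s)|^2ds .
\]
It therefore suffices to prove that $\int_s^1e^{-a(t-s)}W(t)\,dt\le\min\{2,1.29/a\}\,W(s)$. The bound by $2$ holds because $\theta\sin\theta\le2$ on $[0,\pi]$. For the other, we use $W(t)\le W(s)\sqrt{(1-s)/(1-t)}$. The integral is then at most $2z\,d(z)W(s)/a$, where $z^2=a(1-s)$ and $d(z)=e^{-z^2}\int_0^ze^{x^2}dx$ is Dawson's integral. The function $2z\,d(z)=1-d'(z)$ is largest at the inflection point $z=1.5019\ldots$, where $d(z)=0.4276\ldots$ \cite[7.1.18]{AS}. Its maximum is thus less than $1.29$.
\end{proof}

\begin{theorem}\label{th:B}
For all $\mu$ with $a=\re\mu\ge0$, we have
\[
\frac c{1+a}\le\|\cL_\mu^{-1}\Lambda\|_\cB\le\min\Big\{5,\frac4a\Big\}\le\frac{14}{2+a}.
\]
\end{theorem}

\begin{proof}
The lower bound is Lemma~\ref{lem:elem}(d). By Lemma~\ref{lem:B}(c), it suffices to bound $v=S_\mu f$ when $f$ is a polynomial of degree at most $N$ with $\|f\|_2=1/\lambda$, where $\lambda=\sqrt{2N+1}\ge1$. Such an $f$ satisfies $|f(-1)|\le1$ and $\|f_\theta\|_2\le\lambda/2$. Since $v'=S_\mu f'+f(-1)E_\mu$, Lemma~\ref{lem:L2} gives
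\[
\|v\|_2\le M/\lambda,\qquad\|v_\theta\|_2\le M\lambda/2+\|E_\mu\sin\theta\|_2 .
\]
We apply Lemma~\ref{lem:B}(b) three times.

For any $a$, we have $\|E_\mu\sin\theta\|_2\le1/\sqrt2$, so we may take $A=2/\lambda$ and $B=1.71\lambda$. Then $\coth(\pi B/A)\le1.01$ and $\|v\|_\cB^2\le22$.

Suppose that $0<a^{1/4}\le3\lambda$. By \eqref{eq:E2}, $\|E_\mu\sin\theta\|_2\le0.376\,a^{-3/4}\le1.13\lambda/a$. So we may take $A=1.14/(a\lambda)$ and $B=1.7\lambda/a$. Then $\coth(\pi B/A)\le1.01$ and $\|v\|_\cB^2\le13/a^2$.

Suppose finally that $a^{1/4}>3\lambda$. Put $\tilde v=v+f(-1)E_\mu/\mu$, so that $\tilde v'=S_\mu f'$. By \eqref{eq:E2}, $\|E_\mu\|_2\le\frac23a^{-1/4}\le0.23/\lambda$. For $\tilde v$, we may thus take $A=1.37/(a\lambda)$ and $B=0.57\lambda/a$. Then $\coth(\pi B/A)\le1.16$ and $\|\tilde v\|_\cB\le2.4/a$. By Lemma~\ref{lem:elem}(b), $\|E_\mu/\mu\|_\cB\le1.3/a$. Hence $\|v\|_\cB\le3.7/a$.
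\end{proof}

\section{Applications}\label{sec:appl}

We return to \eqref{eq:ivp}, under Assumptions~\ref{ass:L} and~\ref{ass:Q}, and write $a_k=\re\mu_k$. Fix spatial weights $\omega_k=(1+s_1|k|_1)^{s_2}\nu^{|k|_1}$ with $s_1,s_2\ge0$ and $\nu\ge1$. Let $X_1$ and $X_\cB$ be the spaces with norms $\sum_k\omega_k\|u_k\|_1$ and $\sum_k\omega_k\|u_k\|_\cB$. Both are Banach algebras, and $X_1$ is the space used in \cite{CL}.

\subsection{The exact range of the method}

The nonlinearity enters \eqref{eq:F} through the block diagonal operator $\mathcal S=(q_kS_{\mu_k})_k$.

\begin{corollary}\label{cor:range}
The operator $\mathcal S$ is bounded (respectively compact) on $X_1$ if and only if
\[
|q_k|\Big(\frac1{1+a_k}+\frac{|\mu_k|^{1/6}}{(1+a_k)^{3/2}}\Big)
\]
is bounded (respectively tends to zero as $|k|\to\infty$). On $X_\cB$, the same holds with $|q_k|/(1+a_k)$.
\end{corollary}

\begin{proof}
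The norm of $\mathcal S$ is the supremum of the norms of its blocks. These are compact by Lemma~\ref{lem:elem}(c), so $\mathcal S$ is compact exactly when their norms tend to zero. Now apply Theorems~\ref{th:sharp} and~\ref{th:B}.
\end{proof}

Suppose that $1+a_k\asymp|k|^\alpha$, $|\mu_k|\asymp|k|^\beta$ and $|q_k|\asymp|k|^\delta$ for large $k$. Then $\mathcal S$ is compact on $X_1$ if and only if $\delta<\min\{\alpha,\frac32\alpha-\frac16\beta\}$. It is compact on $X_\cB$ if and only if $\delta<\alpha$. Some examples follow.
\begin{center}
\begin{tabular}{lccc}
Equation&$(\alpha,\beta,\delta)$&$\mathcal S$ on $X_1$&$\mathcal S$ on $X_\cB$\\\hline
complex Ginzburg-Landau&$(2,2,0)$&compact&compact\\
KdV-Burgers&$(2,3,1)$&compact&compact\\
Kawahara with damping $|\partial_x|^\alpha$, $\alpha\le5$&$(\alpha,5,1)$&compact iff $\alpha>11/9$&compact iff $\alpha>1$\\
nonlinear Schr\"odinger&$(0,2,0)$&unbounded&bounded
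\end{tabular}
\end{center}

\subsection{The Newton-Kantorovich argument with arbitrary dispersion}

Given $\overline U$ and an injective operator $A$, the Newton-Kantorovich theorem \cite[Theorem 2.1]{CL} requires three bounds: $Y\ge\|AF(\overline U)\|$, $Z_1\ge\|I-A\,DF(\overline U)\|$, and a Lipschitz constant $Z_2$ for $A\,DF$ on the ball of radius $r_0$ around $\overline U$. It gives a unique zero of $F$ in that ball provided that
\begin{equation}\label{eq:NK}
\tfrac12Z_2r_0^2-(1-Z_1)r_0+Y<0\qquad\text{and}\qquad Z_1+Z_2r_0<1 .
\end{equation}
Below, derivatives are real-linear, since $Q_0$ may involve $\bar u$.

\begin{theorem}\label{th:NK}
Let $h>0$. Assume that $(q_k)$ is bounded or that $q_k/(1+a_k)\to0$. Assume also that $\phi\in X_\cB$ and $\sum_k\omega_k|b_k|\sqrt{(1+|\mu_k|)/(1+a_k)}<\infty$. Then $F$ is a continuous polynomial map of $X_\cB$, and the following hold.
\begin{enumerate}
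\item[(a)] For every $U\in X_\cB$, the operator $DF(U)$ is invertible. We have $\|DF(U)^{-1}\|\le2e^{2\lambda}$ whenever $\lambda>0$ satisfies
\begin{equation}\label{eq:lambda}
\frac{|\lambda_{\sup}|}\lambda+\|DQ_0(U)\|\sup_k\frac{|q_k|}{a_k+\lambda}\le\frac1{4h}.
\end{equation}
\item[(b)] If $(1+|q_k|)/(1+a_k)\to0$, then $DF(U)-I$ is compact.
\item[(c)] If $\widetilde U\in X_\cB$ is a zero of $F$, then \eqref{eq:NK} can be satisfied with $A=DF(\overline U)^{-1}$ for every $\overline U$ close enough to $\widetilde U$. This includes all sufficiently long truncations of $\widetilde U$.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $F$ is well defined by Theorem~\ref{th:B} and Lemma~\ref{lem:elem}(b), and (b) follows from Corollary~\ref{cor:range}. For (a), we use the classical device of an exponential weight in time. Write $DF(U)=I+\K$. Multiplication by $e^{\pm\lambda t}$ commutes with $DQ_0(U)$. By Lemma~\ref{lem:elem}(a), $\K=e^{\lambda t}\K_\lambda e^{-\lambda t}$, where $\K_\lambda$ is obtained by replacing each $S_{\mu_k}$ by $S_{\mu_k+\lambda}$. Theorem~\ref{th:B} and \eqref{eq:lambda} give $\|\K_\lambda\|\le1/2$, and a Neumann series gives the bound on the inverse. Our assumption on $q_k$ ensures that \eqref{eq:lambda} holds for all large $\lambda$.

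For (c), one value of $\lambda$ works on a neighborhood of $\widetilde U$. So $Z_1=0$, the constant $Z_2$ stays bounded, and $Y\to0$ as $\overline U\to\widetilde U$. Then \eqref{eq:NK} holds with a small fixed $r_0$. Truncations converge in $X_\cB$ by dominated convergence in the definition of the norm.
\end{proof}

\section{Conclusion}

Theorem~\ref{th:sharp} gives the order of $\|\cL_\mu^{-1}\Lambda\|_1$ at every point of the half-plane $\re\mu\ge0$, and its exact asymptotic value when $1+\re\mu=o(|\mu|^{1/3})$. Theorem~\ref{th:B} shows that the loss caused by dispersion disappears if $\ell^1$ is replaced by Beurling's algebra. We have not determined the exact constant in the regime $\re\mu\gtrsim|\mu|^{1/3}$, and we do not claim that the numerical constants in \eqref{eq:explicit} and \eqref{eq:mainB} are optimal. We have also not implemented the method in $X_\cB$. The factor $e^{2\lambda}$ in Theorem~\ref{th:NK} can be large, so in practice one would use a numerical approximate inverse whenever $DF-I$ is compact.

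\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:bessel}}

For $j\ge0$ and $n\ge1$, consider the functions
\[
f_1=\zeta_n^{1/2}e^{-\eta_n}I_n(\mu),\qquad f_2=\mu^{1/3}e^{-\eta_n}I_n(\mu),\qquad f_3=\zeta_j^{1/2}e^{\eta_j}K_j(\mu).
\]
They are holomorphic for $\re\mu>0$ and continuous up to the boundary. They are bounded, by the usual asymptotics of $I_n$ and $K_j$ at $0$ and at $\infty$. By the Phragm\'en-Lindel\"of principle, they and their products are bounded by the suprema of their moduli at the points $\mu=\pm ix$, $x>0$. At these points, $|I_n|=|J_n(x)|$ and $|K_j|=\frac\pi2M_j(x)$, where $M_j=|J_j+iY_j|$. Moreover $D=|s^2-x^2|^{1/2}$. We have $\psi=0$ for $x\ge s$, and $e^\psi=e^D\big(x/(s+D)\big)^s$ for $x<s$. We use the following classical facts, for integer orders.
\begin{enumerate}
\item[(i)] $M_j(x)^2\le2/(\pi\sqrt{x^2-j^2})$ for $x>j\ge0$, and $xM_j(x)^2$ is decreasing on $(0,\infty)$ if $j\ge1$ \cite[\S13.74]{Wat}.
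\item[(ii)] $0<J_n(x)\le e^{\psi_n}/\sqrt{2\pi D_n}$ for $0<x<n$ \cite[\S8.5]{Wat}.
\item[(iii)] $J_n(n)\le0.4474\,n^{-1/3}$ \cite[(10.14.2)]{DLMF}, and $|J_n(x)|\le0.7858\,x^{-1/3}$ for $x>0$ \cite{Lan}.
\end{enumerate}

Let $0<x<j$. We drop the index $j$ and write a dot for $x\,\partial_x$. Then $\ddot J=D^2J$, $\dot\psi=D$ and $\dot D<0$. The function $B=\dot J-DJ$ satisfies $\dot B=-DB-\dot DJ\ge-DB$, and $e^\psi B\to0$ as $x\to0$. So $B\ge0$, which means that $Je^{-\psi}$ is nondecreasing. Hence
\begin{equation}\label{eq:Jmon}
J_j(x)e^{-\psi_j}\le J_j(j)\qquad(0<x<j).
\end{equation}
Next, let $A=\dot J+DJ\ge2DJ$. Then $\dot A=DA+\dot DJ\ge\big(D+\dot D/(2D)\big)A$, so $AD^{-1/2}e^{-\psi}$ is nondecreasing. Its limit as $x\to0$ is $2\sqrt j\,j^je^{-j}/j!$. By Stirling's inequality,
\[
A\ge\sqrt{2/\pi}\;e^{-1/(12j)}D^{1/2}e^{\psi}.
\]
We have $\dot J\ge A/2$ because $B\ge0$. We also have $J\ge A/(2j)$, because $\dot J=jJ-xJ_{j+1}\le jJ$. For $H=J+iY$, the Wronskian gives $|H\dot J-J\dot H|=2/\pi$, and (i) gives $\re(\dot H/H)=\dot M/M\le-1/2$. Therefore
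\begin{equation}\label{eq:Mbound}
\frac2\pi\ge M\Big(\dot J+\frac J2\Big)\ge\frac{MA}2\Big(1+\frac1{2j}\Big)\ge\frac{MD^{1/2}e^\psi}{\sqrt{2\pi}} .
\end{equation}

Facts (i)--(iii), \eqref{eq:Jmon} and \eqref{eq:Mbound} give the following bounds on the imaginary axis.
\begin{center}
\begin{tabular}{lccc}
&$|f_1|$&$|f_2|$&$|f_3|$\\\hline
$x$ at least the order&$\sqrt{2/\pi}$&$0.7858$&$\sqrt{\pi/2}$\\
$x$ less than the order&$1/\sqrt{2\pi}$&$0.4474$&$\sqrt{2\pi}$
\end{tabular}
\end{center}
This proves the bounds on $I_n$ and $K_j$. If $j\le n$, then $x<j$ implies $x<n$. Hence $|f_1f_3|\le1$ and $|f_2f_3|\le9/8$ on the axis, and so on the half-plane. This says that $|K_jI_n|\le\rho_nD_j^{-1/2}e^{\psi_n-\psi_j}$ for $j\le n$, which gives the bound on $G$. \qed

\subsection{Proof of Lemma~\ref{lem:LG}}

We use the Liouville-Green approximation along the ray $z=\mu+x$, $x\ge0$, with $\zeta$, $\xi$ and $\eta$ evaluated at $s=j$ and at the point $z$. In the variable $\eta$, the function $y=\sqrt{2/\pi}\,\zeta^{1/2}K_j(z)$ solves
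\[
\frac{d^2y}{d\eta^2}=(1+\varphi)y,\qquad\varphi=\frac{z^2(4j^2-z^2)}{4\zeta^6},
\]
and $ye^\eta\to1$ as $x\to\infty$. Along the ray, $\re\eta$ is nondecreasing, since $d\eta/dz=\cosh\xi$ has nonnegative real part. Olver's error bound \cite[Chapter 6, Theorem 11.1]{Olv} then states that $|ye^\eta-1|\le e^{\mathcal V}-1$ at $z=\mu$, where $\mathcal V=\int|\varphi\,d\eta|$ is taken along the ray.

Let $d=r-j$. On the ray, we have
\[
j\le|z|\le\frac rd(d+x),\qquad|z+ij|\ge|z|,\qquad|z-ij|\ge\max\{d,x\}\ge\frac{d+x}2 .
\]
Since $|\zeta|^2=|z-ij||z+ij|$ and $|d\eta|=|\zeta/z|\,dx$, it follows that
\[
\mathcal V\le\frac54\int_0^\infty\frac{|z|^{1/2}}{|z-ij|^{5/2}}\,dx\le C\sqrt{\frac rd}\int_0^\infty\frac{dx}{(d+x)^2}=C\,r^{1/2}d^{-3/2}.
\]
This is at most $C$ because $d\ge r^{1/3}$, so $e^{\mathcal V}-1=O(r^{1/2}d^{-3/2})$. \qed

\end{document}
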